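\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\EEC}{\mathrm{EEC}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{A Short Proof of the Covering Rate of Simultaneous Confidence Bands Based on the Gaussian Kinematic Formula}
\author{Claude}
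\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the theorem of Telschow and Schwartzman on the asymptotic covering rate of simultaneous confidence bands (SCBs) built from the Gaussian kinematic formula for $t$-processes (tGKF). Their argument quotes the validity of the expected Euler characteristic heuristic, which is the difficult step. We prove this step directly. An elementary inequality for polynomials with real roots bounds the whole error by the tail of a single Gaussian supremum. The proof needs no Morse theory, no kinematic formula, no bounds on curvatures and no non-degeneracy of the Hessian.

We obtain the exponent given by the critical variance in every dimension, for domains with corners and under weaker conditions on the limit process. The bound as originally printed omits a factor of lower order. We supply such a factor and show by an example that the bound is false without one.
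\end{abstract}
\tableofcontents

\section{Introduction}
Inference on a curve or surface estimated from functional data calls for confidence statements that hold at all points of the domain at once. Such simultaneous confidence bands (SCBs) require a quantile of the maximum of a studentized error process. It can be simulated or bootstrapped, e.g., \citet{Degras2011}. \citet{TS2019} compute it instead from the Gaussian kinematic formula (GKF) of \citet{Taylor2006} for $t$-processes, whose only unknowns are the Lipschitz-Killing curvatures (LKCs). Their main result, Theorem 2, bounds the asymptotic error of the covering rate. Its proof is a reduction to Theorem 4.3 of \citet{TTA2005}, which compares the tail of the maximum of a Gaussian process with the expected Euler characteristic (EEC) of its excursion sets.

Earlier proofs of such comparisons fall into two groups. The first uses special structure, such as finite or truncated Karhunen-Lo\`eve expansions \citep{Sun1993,TK2002} or forms of stationarity \citep{Piterbarg1996,CX2016}. The second treats general processes of unit variance by counting the critical points that fail to be global maximizers. \citet{TTA2005} use Morse theory on piecewise smooth spaces, a blow-up along the diagonal to make the weights in a Kac-Rice formula continuous, and bounds on the resulting integrals. The GKF then turns the EEC into an explicit expression, see also \citet[Chapters 12 and 14]{AT2007}. The simplest route known to us is that of \citet{AW2008}, who start from an exact formula for the density of the maximum. They assume $\cC^3$-faces of bounded curvature and no degenerate critical points, and they refer to \citet{AT2007} to identify their signed Kac-Rice integral with the EEC.

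We also start from the exact law of the maximum, and we use the auxiliary process of \citet{TTA2005}. The joint law in Lemma \ref{lem:law} below is essentially due to \citet{TLT2016} for finite expansions and to \citet{ADD2024} for manifolds without boundary. We derive it again from the area formula, the standard source of Kac-Rice formulas, cf.\ \citet{AAL2023}.

The contribution of this article is to shorten the two remaining steps. Firstly, we do not estimate Kac-Rice integrands point by point. The Jacobian at a critical point is a polynomial in its height, and all roots of this polynomial are at most the height at which the point becomes the global maximizer. This lets us compare every unwanted critical point with a true maximizer. The error is then an expectation under the original law, and one application of the Borell-TIS inequality bounds it. We have not seen this argument elsewhere. Secondly, we read off the main term from Weyl's definition of the LKCs using a classical identity for Hermite polynomials. The topology of excursion sets never enters.

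One correction to the statement is needed. \citet{TTA2005} bound the error on a logarithmic scale, and \citet{TS2019} turn this into a bound with no factor of lower order. That bound is false in general, see Proposition \ref{prop:example}. Theorem \ref{thm:cover} keeps the same leading exponent and the same final bound $e^{-\tilde q_\alpha^2/2}$, and adds a factor $e^{C\tilde q_\alpha}$ to the intermediate bound. The quoted logarithmic estimate gives only a factor $e^{o(\tilde q_\alpha^2)}$.

\paragraph{Organisation of the Article}
Section \ref{sec:SCB} introduces the bands and the assumptions. Section \ref{sec:quantile} defines the LKCs and the quantile estimator and states the Gaussian approximation. Section \ref{sec:cover} contains the result on covering rates. All proofs are in the appendix, and the main argument is in Section \ref{app:gauss}.

\section{Simultaneous Confidence Bands}\label{sec:SCB}
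\subsection{SCBs for Functional Parameters}
We call a compact subset of $\R^D$ \emph{piecewise $\cC^2$}, if it is a finite disjoint union of $\cC^2$-submanifolds without boundary, called \emph{faces}. Let $\cS$ be such a set. Let $\eta$ and $\varsigma>0$ belong to $\cC(\cS)$ and suppose that their estimators satisfy, for positive numbers $\tau_N$,
\begin{equation*}
 \textbf{(E1)}\quad \tau_N(\hat\eta_N-\eta)/\varsigma\Rightarrow\cG \text{ in }\cC(\cS)\,,\qquad\quad
 \textbf{(E2)}\quad \Vert\hat\varsigma_N-\varsigma\Vert_\infty\to0\text{ almost surely}\,.
\end{equation*}
Here $\cG$ is a centred Gaussian process with unit variance. The band with threshold $q$ is
\begin{equation*}
 SCB(s,q)=\big[\hat\eta_N(s)-q\,\hat\varsigma_N(s)/\tau_N,\ \hat\eta_N(s)+q\,\hat\varsigma_N(s)/\tau_N\big]\,.
\end{equation*}

\subsection{The Limit Process and its Critical Variance}
Let $f$ be a centred, unit variance Gaussian process on a neighbourhood of a piecewise $\cC^2$ set $\cT\subset\R^D$, with covariance function $\fr$. We use the following conditions.
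\begin{enumerate}[align=left,leftmargin=1.6cm]
 \item[\textbf{(G1)}] The sample paths of $f$ are almost surely $\cC^2$.
 \item[\textbf{(G2$'$)}] The matrix $\Lambda(t)=\cov[\nabla f(t)]$ is invertible for all $t\in\cT$.
\end{enumerate}
Conditions \textbf{(G1-3)} of \citet{TS2019} require in addition that the second derivatives are non-degenerate and have a logarithmic modulus of continuity. We need neither.

Write $D_v$ for the derivative in direction $v$. Let $K_t$ be the tangent cone of $\cT$ at $t$, i.e., the closed cone of all limits of $\lambda_n(s_n-t)$ with $\lambda_n>0$, $s_n\in\cT$ and $s_n\to t$.
\begin{definition}
The \emph{critical variance} of $f$ is
\begin{equation}\label{eq:sigma}
 \sigma_c^2(f)=\sup_{s,t\in\cT,\ s\ne t}\ \min_{v\in K_t}\ \var\left[\frac{f(s)-\fr(t,s)f(t)-D_vf(t)}{1-\fr(t,s)}\right].
\end{equation}
It is infinite, if $\fr(t,s)=1$ for some $s\neq t$. If it is zero, we read $e^{-1/\sigma_c^2}$ as $0$.
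\end{definition}
Away from the boundary the minimum is the variance of the auxiliary process of \citet[eq.\ (22)]{TTA2005}. At boundary points, any other choice of $v\in K_t$ would only increase the constant and weaken the theorems below.

Since the bands are two-sided, we follow \citet{TS2019} and pass to the process $\cG^\pm$ on two disjoint copies of $\cS$, which equals $\cG$ on one copy and $-\cG$ on the other. Its maximum is $\max_{\cS}|\cG|$. We assume
\begin{enumerate}[align=left,leftmargin=1.6cm]
 \item[\textbf{(C)}] $\sigma_c^2:=\sigma_c^2(\cG^\pm)<\infty$.
\end{enumerate}
\begin{remark}\label{rem:C}
Condition \textbf{(C)} is implicit in the original theorem, whose last inequality is strict only if $\sigma_c<\infty$. It also follows from Assumption 2.1 of \citet{TTA2005}, which the original proof needs for $\cG^\pm$. Indeed, suppose that $|\fr|<1$ off the diagonal and that $\cS$ is locally the image of a convex set under a $\cC^2$-diffeomorphism. Then $s-t$ lies within $O(|s-t|^2)$ of $K_t$, so Taylor's formula and \eqref{eq:distance} below bound the variances in \eqref{eq:sigma}.
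\end{remark}

\section{Estimation of the Quantile}\label{sec:quantile}
\subsection{Definition of the LKCs}
Let $f$ satisfy \textbf{(G1)} and \textbf{(G2$'$)}, and put $\fr_t=\fr(t,\cdot)$. By Fernique's theorem the $\cC^2$-norm of $f$ on a compact set has all moments, so we may differentiate $\EE[f^2]=1$. This gives
\begin{equation}\label{eq:jet}
 \nabla\fr_t(t)=0\,,\qquad \nabla^2\fr_t(t)=-\Lambda(t)\,.
\end{equation}
Let $t$ lie in a face $F$ of dimension $k$. Denote by $\nabla_{\!F}f(t)\in\R^k$ the derivatives along a $\Lambda(t)$-orthonormal basis of the tangent space of $F$. Then $(f(t),\nabla_{\!F}f(t))$ is standard normal, and regression gives
\begin{equation}\label{eq:regression}
 f=f(t)\,\fr_t+\langle\nabla_{\!F}f(t),b_t\rangle+R_t\,,\qquad b_t(s)=\EE\big[f(s)\nabla_{\!F}f(t)\big]\,,
\end{equation}
with a residual process $R_t$ independent of this vector. Both $R_t$ and $\nabla_{\!F}R_t$ vanish at $t$. Let $A_t$ be the Hessian of $R_t|_F$ at $t$ in the same basis, and put
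\begin{equation*}
 J_t(a)=\det(aI-A_t)\,,\qquad O_t=\big\{D_vR_t(t)\le0\text{ for all }v\in K_t\big\}\,.
\end{equation*}
Let $\mu$ be the measure on $\cT$ that equals $(2\pi)^{-k/2}$ times the $\Lambda$-volume on each face of dimension $k$. For $k=0$ it is the counting measure and $J_t=1$.

The LKCs $L_0,\dots,L_D$ are the intrinsic volumes of $(\cT,\Lambda)$ in the sense of \citet{Weyl1939}. With an independent standard normal variable $\zeta$, their definition reads
\begin{equation}\label{eq:Weyl}
 \sum_{d=0}^D L_d\,(2\pi)^{-d/2}\lambda^d=\int_\cT\EE\big[J_t(\lambda+\zeta);\,O_t\big]\,\mu(dt)\,,\qquad\lambda\in\R\,.
\end{equation}
\begin{remark}
This is the usual definition with the normal directions averaged by a Gaussian weight instead of over a sphere, a device familiar from \citet{Hadwiger1975}. The map $s\mapsto f(s)\in L^2(\Prb)$ is isometric for $\Lambda$. A standard Gaussian vector normal to $F$ at $t$ has height function $\zeta\fr_t+R_t$. It lies in the normal cone on the event $O_t$, and the second fundamental form in its direction is $A_t-\zeta I$. Thus $J_t(\lambda+\zeta)$ is the Jacobian in Weyl's tube formula.

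To match \eqref{eq:Weyl} with the Riemannian expression in \citet[eq.\ (2.2)]{TA2009}, write $\zeta I-A_t=\Sigma-B$. Here $\Sigma$ is the second fundamental form of $F$ in $(\R^D,\Lambda)$ in the direction of the gradient of the height function, and $B$ is the covariant Hessian, which is independent of the gradient. The Gauss equation says that $\EE[B^2]=-2\,\mathrm{Riem}$ as double forms. By the formula for Gaussian moments \citep[Lemma 2.1]{Taylor2006}, the coefficient of $\lambda^{k-j}$ in $J_t(\lambda+\zeta)$ has conditional mean
$\sum_m \mathrm{Tr}\big((-\mathrm{Riem})^m\Sigma^{j-2m}\big)/(m!\,(j-2m)!)$
given the gradient. This is the integrand of that expression. In particular, $L_0$ is the Euler characteristic of the domain by the Chern-Gauss-Bonnet theorem. Our proofs use only \eqref{eq:Weyl}.
\end{remark}

\subsection{The Tail of the Maximum}
Let $\varphi$ and $\Psi$ be the standard normal density and upper tail, and let $H_d$ be the monic Hermite polynomials for $\varphi$. We keep the customary name for the function
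\begin{equation*}
 \EEC_f(u)=\sum_{d=0}^DL_d\,\rho_d(u)\,,\qquad \rho_d(u)=(2\pi)^{-d/2}\int_u^\infty H_d(a)\varphi(a)\,da\,.
\end{equation*}
\begin{theorem}\label{thm:gauss}
Let $f$ satisfy \textbf{(G1)}, \textbf{(G2$'$)} and $\sigma_c^2(f)<\infty$, and put $M=\max_\cT f$. Then the integral in \eqref{eq:Weyl} converges absolutely, $M$ has no atom in $[0,\infty)$, and there is a $C<\infty$ such that for all large $u$
\begin{equation*}
 \big|\Prb(M>u)-\EEC_f(u)\big|\le\exp\Big(-\Big(\frac12+\frac1{2\sigma_c^2(f)}\Big)u^2+Cu\Big)\,.
\end{equation*}
\end{theorem}

\subsection{The tGKF-estimator}
The Gaussian densities are $\rho_0=\Psi$ and $\rho_d(u)=(2\pi)^{-(d+1)/2}H_{d-1}(u)e^{-u^2/2}$ for $d\ge1$. Their counterparts for a $t$-process with $\nu$ degrees of freedom \citep{Worsley1994} are $\rho_0^{t_\nu}(u)=\Prb(t_\nu>u)$ and
\begin{equation*}
 \rho_d^{t_\nu}(u)=(2\pi)^{-(d+1)/2}H_{d-1,\nu}(u)\,(1+u^2/\nu)^{-(\nu-1)/2}\,.
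\end{equation*}
Here $H_{d-1,\nu}$ arises from $H_{d-1}$ by multiplying the coefficient of $u^j$ by $(\nu/2)^{-j/2}\,\Gamma(\frac{\nu+1}2)/\Gamma(\frac{\nu+1-j}2)$, which tends to $1$ as $\nu\to\infty$. Given estimators $\hat L_d^N$ of the LKCs of $\cG$, with $\hat L_0^N=L_0$, let $\hat q_{\alpha,N}$ and $\tilde q_\alpha$ be the largest solutions of
\begin{equation*}
 \widehat{\EEC}_N(u):=\sum_{d=0}^D\hat L_d^N\rho_d^{t_{N-1}}(u)=\frac\alpha2\qquad\text{and}\qquad\EEC_\cG(u)=\frac\alpha2\,,
\end{equation*}
respectively. If the first equation has no largest solution, put $\hat q_{\alpha,N}=0$.
\begin{proposition}\label{prop:quantile}
Let $\cG$ satisfy \textbf{(G1)}, \textbf{(G2$'$)} and \textbf{(C)}, and let $\hat L_d^N\to L_d$ in probability. For all small $\alpha$ the solution $\tilde q_\alpha$ exists and $\hat q_{\alpha,N}\to\tilde q_\alpha$ in probability. Moreover, $\tilde q_\alpha\to\infty$ as $\alpha\to0$.
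\end{proposition}

\section{Asymptotic Covering Rates}\label{sec:cover}
\subsection{Asymptotic SCBs for Functional Parameters}
The next result is Theorem 2 of \citet{TS2019}, with the correction announced in the introduction.
\begin{theorem}\label{thm:cover}
Assume \textbf{(E1-2)}, let $\cG$ satisfy \textbf{(G1)}, \textbf{(G2$'$)} and \textbf{(C)}, and let $\hat L_d^N\to L_d$ in probability for $d=1,\dots,D$. There are $\alpha'\in(0,1)$ and $C<\infty$, depending only on $\cS$ and the law of $\cG$, such that for all $\alpha\le\alpha'$
\begin{equation}\label{eq:cover}
 \lim_{N\to\infty}\Big|1-\alpha-\Prb\big(\forall s\in\cS:\ \eta(s)\in SCB(s,\hat q_{\alpha,N})\big)\Big|
 \le e^{-\big(\frac12+\frac1{2\sigma_c^2}\big)\tilde q_\alpha^2+C\tilde q_\alpha}<e^{-\tilde q_\alpha^2/2}\,.
\end{equation}
In particular, for every $\sigma>\sigma_c$ the limit is at most $e^{-(\frac12+\frac1{2\sigma^2})\tilde q_\alpha^2}$ once $\alpha$ is small enough.
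\end{theorem}

\subsection{The Factor of Lower Order}
The original statement is \eqref{eq:cover} with $C=0$. It fails even if $\hat\eta_N$ is the mean of $N$ independent copies of $\cG$ and the variance and the LKCs are known.
\begin{proposition}\label{prop:example}
Let $\cS$ be the union of two disjoint closed unit balls in $\R^3$. There are a process $\cG$ satisfying \textbf{(G1-3)} and \textbf{(C)} and a constant $c_0>0$ such that, for all small $\alpha$, the limit in \eqref{eq:cover} is at least
$c_0\,\tilde q_\alpha\exp\big(-(\frac12+\frac1{2\sigma_c^2})\tilde q_\alpha^2\big)$.
\end{proposition}

\appendix
\section{Proofs}
\subsection{Proof of Theorem \ref{thm:gauss}}\label{app:gauss}
We use three standard results.
\begin{enumerate}[label=(\alph*)]
 \item \emph{Area formula} \citep[3.2.5]{Federer1969}. For a $\cC^1$-map $\Phi$ from an open subset of $\R^k$ to $\R^k$ and Borel $\theta\ge0$, we have $\int\sum_{x:\Phi(x)=y}\theta(x)\,dy=\int\theta(x)|\det\Phi'(x)|\,dx$.
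 \item \emph{Borell-TIS inequality} \citep[Theorem 2.1.1]{AT2007}. If the supremum $Y$ of a countable centred Gaussian family with variances at most $V$ has finite mean $m$, then $\Prb(Y>y)\le e^{-(y-m)^2/(2V)}$ for $y>m$.
 \item \emph{Uniqueness of the maximizer} \citep[Lemma 2.6]{KP1990}. A continuous Gaussian process on a compact metric space with $\var[f(s)-f(t)]>0$ for $s\ne t$ has almost surely a unique maximizer $t^*$.
\end{enumerate}
Write $\sigma=\sigma_c(f)$, and let $C$ denote constants that may change from line to line. We regard $f$ as a random element of the separable space $\cC^2(U)$ with norm $\Vert\cdot\Vert$, where $U$ is a compact neighbourhood of $\cT$. For $t\in\cT$ and $h\in\cC^2(U)$ define, following \citet[Lemma 2.2]{TTA2005},
\begin{equation*}
 W(t,h)=\sup_{s\in\cT\setminus\{t\}}\frac{\big(h(s)-\fr(t,s)h(t)\big)^+}{1-\fr(t,s)}\in[0,\infty]\,.
\end{equation*}
This function is lower semicontinuous, hence Borel. It does not change if a multiple of $\fr_t$ is added to $h$, and
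\begin{equation}\label{eq:max}
 W(t,h)\le h(t)\quad\Longleftrightarrow\quad h(t)=\max_\cT h\ge0\,.
\end{equation}
Put $W_t=W(t,R_t)$ and $W^*=W(t^*,f)$. Thus $W_t$ is the least height $a\ge0$ at which $t$ maximizes $a\fr_t+R_t$. By \eqref{eq:jet} this function has Hessian $A_t-aI$ along the face at $t$. Therefore
\begin{equation}\label{eq:roots}
 \text{all roots of $J_t$ are real and at most $W_t$.}
\end{equation}

\begin{lemma}\label{lem:tail}
We have $O_t=\{W_t<\infty\}$. Moreover, there is an $m<\infty$ such that
\begin{equation*}
 \Prb(W^*>y)\le e^{-(1+\sigma^{-2})(y-m)^2/2}\qquad\text{for }y>m\,.
\end{equation*}
\end{lemma}
\begin{proof}
We have $2(1-\fr(t,s))=\var[f(s)-f(t)]$. Since $\Lambda$ is invertible and $\fr<1$ off the diagonal, compactness gives
\begin{equation}\label{eq:distance}
 C^{-1}|s-t|^2\le1-\fr(t,s)\le C|s-t|^2\,,\qquad s,t\in\cT\,.
\end{equation}
For $s\ne t$ let $v\in K_t$ attain the minimum in \eqref{eq:sigma}, and put
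\begin{equation*}
 \ell_{t,s}(h)=\frac{h(s)-\fr(t,s)h(t)-D_vh(t)}{1-\fr(t,s)}\,.
\end{equation*}
With $s-t$ in place of $v$, the numerator is $O(\Vert h\Vert\,|s-t|^2)$ by Taylor's formula. For $h=f$ both numerators thus have standard deviation $O(|s-t|^2)$, and so has their difference $D_{v-(s-t)}f(t)$. By \textbf{(G2$'$)} we get $|v-(s-t)|\le C|s-t|^2$. Hence $|\ell_{t,s}(h)|\le C\Vert h\Vert$ for all $s\ne t$.

On $O_t$ we obtain $W_t\le\sup_s|\ell_{t,s}(R_t)|<\infty$. Conversely, if $W_t<\infty$, then $t$ maximizes $W_t\fr_t+R_t$, which implies $O_t$ by \eqref{eq:jet}.

At $t=t^*$ the ratio $(f(s)-\fr(t,s)f(t))/(1-\fr(t,s))$ is at most $f(t)$, because $f(s)\le f(t)$. It is also at most $\ell_{t,s}(f)$, because $D_vf(t)\le0$. Averaging the two bounds yields
\begin{equation*}
 W^*\le Y:=\sup_{s,t\in\cT,\ s\ne t}\frac{|\sigma^2f(t)+\ell_{t,s}(f)|}{1+\sigma^2}\le C\Vert f\Vert\,.
\end{equation*}
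By separability, countably many pairs suffice in this supremum. As $f(t)$ and $\ell_{t,s}(f)$ are uncorrelated, the Gaussian variables involved have variance at most $(\sigma^4+\sigma^2)/(1+\sigma^2)^2=1/(1+\sigma^{-2})$. Now apply (b) to them and their negatives.
\end{proof}

\begin{lemma}\label{lem:law}
For every Borel function $\gamma\ge0$,
\begin{equation*}
 \EE\big[\gamma(M,W^*);\,M\ge0\big]=\int_\cT\EE\left[\int_{W_t}^\infty\gamma(a,W_t)J_t(a)\varphi(a)\,da\right]\mu(dt)\,.
\end{equation*}
\end{lemma}
\begin{proof}
Put $w(t,h)=\gamma(h(t),W(t,h))$ if $W(t,h)\le h(t)$, and $w(t,h)=0$ otherwise. By \eqref{eq:max}, $w(t,f)=0$ for $t\neq t^*$. In view of \eqref{eq:max} and \eqref{eq:roots}, the claim is the case $E=\cT$ of
\begin{equation}\label{eq:local}
 \EE\big[w(t^*,f);\,t^*\in E\big]=\int_E\EE\big[w(t,\zeta\fr_t+R_t)\,|J_t(\zeta)|\big]\,\mu(dt)\,.
\end{equation}
Both sides are measures in $E$. So we may assume that $E$ lies in a small neighbourhood of a point $t_0$ within its face $F$, of dimension $k$. For $k=0$, \eqref{eq:local} follows from \eqref{eq:regression}.

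For $k\ge1$ put $\xi=\nabla_{\!F}f(t_0)$, $b=b_{t_0}$ and $f_0=f-\langle\xi,b\rangle$. Then $\xi$ has the standard normal density $\varphi_k$ and is independent of $f_0$. Since $\nabla_{\!F}b(t_0)=I$, the map $t\mapsto x=b(t)$ is a $\cC^2$-chart of $F$ near $t_0$. We take derivatives in this chart, where
\begin{equation*}
 f(x)=f_0(x)+\langle\xi,x\rangle\,.
\end{equation*}
Thus $x$ is critical exactly when $\xi=-\nabla f_0(x)$, and then $f$ equals $f^x:=f_0-\langle\nabla f_0(x),b\rangle$. A maximizer in $F$ is critical. Conditioning on $f_0$ and applying (a) to $\Phi=-\nabla f_0$ gives
\begin{equation}\label{eq:area}
 \EE\big[w(t^*,f);\,t^*\in E\big]=\int_{b(E)}\EE\Big[w(x,f^x)\,\big|\det\nabla^2f^x(x)\big|\,\varphi_k\big(\nabla f_0(x)\big)\Big]\,dx\,.
\end{equation}
Fix $x=b(t)$ and let $p$ be the density of $\nabla f(x)$. For bounded continuous $\theta$ on $\cC^2(U)$ and all $y\in\R^k$,
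\begin{equation*}
 \EE\Big[\theta\big(f^x+\langle y,b\rangle\big)\,\varphi_k\big(y-\nabla f_0(x)\big)\Big]=p(y)\,\EE\big[\theta(f)\,\big|\,\nabla f(x)=y\big]\,,
\end{equation*}
where the right side is defined by Gaussian regression. Indeed, both sides are continuous in $y$ and integrate to $\EE[\theta(f);\nabla f(x)\in B]$ over every Borel set $B$. At $y=0$ this identifies two finite measures on $\cC^2(U)$, so it extends to all Borel $\theta\ge0$.

Given $\nabla f(x)=0$, the process $f$ has the law of $\zeta\fr_t+R_t$. The Hessian of the latter at $x$ has absolute determinant $\Delta|J_t(\zeta)|$, where $\Delta=\det\cov[\nabla f(x)]$. Since $p(0)\Delta\,dx=(2\pi)^{-k/2}\Delta^{1/2}dx=\mu(dt)$, equation \eqref{eq:area} is \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Lemma \ref{lem:law} shows that $M$ has no atom in $[0,\infty)$.

\emph{Comparison with the maximizer.} Suppose that $W_t<\infty$, and let $a\in\R$ and $a'\ge W_t+1$. By \eqref{eq:roots} every root $\kappa$ of $J_t$ satisfies
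\begin{equation*}
 |a-\kappa|\le|a-W_t|+(W_t-\kappa)\le\big(1+|a-W_t|\big)(a'-\kappa)\,.
\end{equation*}
Multiply over the roots and integrate against $\varphi(a')$ over $[W_t+1,\infty)$. As $J_t\ge0$ on $[W_t,\infty)$, we get
\begin{equation*}
 |J_t(a)|\le\frac{(1+|a-W_t|)^D}{\Psi(W_t+1)}\int_{W_t}^\infty J_t(a')\varphi(a')\,da'\,.
\end{equation*}
Lemma \ref{lem:law} now yields, for every Borel set $B\subset[0,\infty)$,
\begin{equation}\label{eq:key}
 \int_\cT\EE\big[|J_t(a)|;\,W_t\in B\big]\,\mu(dt)\le\EE\left[\frac{(1+|a-W^*|)^D}{\Psi(W^*+1)};\,W^*\in B\right].
\end{equation}
For $y\geq0$ put $g(y)=(1+y)^D/\Psi(y+1)$. This function is increasing, and $g(y)\le e^{y^2/2+C(1+y)}$ because $\Psi(y+1)\ge\varphi(y+2)$. By Lemma \ref{lem:tail}, for large $u$,
\begin{equation}\label{eq:gtail}
 \EE\big[g(W^*);\,W^*>u\big]\le\sum_{j=0}^\infty g(u+j+1)\,\Prb(W^*>u+j)\le e^{-u^2/(2\sigma^2)+Cu}\,.
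\end{equation}
In particular $\EE[g(W^*)]<\infty$, so \eqref{eq:key} with $B=[0,\infty)$ is at most $C(1+|a|)^D$. Since $O_t=\{W_t<\infty\}$, the integral in \eqref{eq:Weyl} converges absolutely.

\emph{The main term.} By the same bound,
\begin{equation*}
 Q(a)=\int_\cT\EE\big[J_t(a);\,W_t<\infty\big]\,\mu(dt)
\end{equation*}
is a well-defined polynomial of degree at most $D$. Definition \eqref{eq:Weyl} says that $\EE[Q(\lambda+\zeta)]=\sum_dL_d(2\pi)^{-d/2}\lambda^d$. The linear map $P\mapsto\EE[P(\cdot+\zeta)]$ sends the basis $H_d$ to the basis $\lambda^d$, as the generating function $e^{za-z^2/2}$ shows. Hence $Q=\sum_dL_d(2\pi)^{-d/2}H_d$, that is,
\begin{equation}\label{eq:main}
 \EEC_f(u)=\int_u^\infty Q(a)\varphi(a)\,da\,.
\end{equation}

\emph{The error.} For $u\ge0$, Lemma \ref{lem:law} gives the same expression for $\Prb(M>u)$, with the event $\{W_t\le a\}$ in place of $\{W_t<\infty\}$. Subtracting and using \eqref{eq:key} with $B=(a,\infty)$, we find
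\begin{align*}
 \big|\EEC_f(u)-\Prb(M>u)\big|&\le\int_u^\infty\varphi(a)\int_\cT\EE\big[|J_t(a)|;\,a<W_t<\infty\big]\,\mu(dt)\,da\\
 &\le\Psi(u)\,\EE\big[g(W^*);\,W^*>u\big]\,.
\end{align*}
The theorem follows from \eqref{eq:gtail} and $\Psi(u)\le e^{-u^2/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:quantile}}
Theorem \ref{thm:gauss} applies to $\cG$, since $\sigma_c(\cG)\le\sigma_c(\cG^\pm)$. Together with $\Prb(\max_\cS\cG>u)\ge\Psi(u)$ it shows that $\EEC_\cG(u)>0$ for large $u$. So the polynomial in \eqref{eq:main} has a positive leading coefficient, and $\EEC_\cG$ decreases strictly to $0$ on some interval $[u_0,\infty)$. For $\alpha<2\,\EEC_\cG(u_0)$ the solution $\tilde q_\alpha>u_0$ therefore exists, and it tends to infinity as $\alpha\to0$.

Clearly $\rho_d^{t_\nu}\to\rho_d$ locally uniformly. For $d=0$ the convergence is uniform by monotonicity. It is also uniform for $d\geq1$, because $(1+u^2/\nu)^{-(\nu-1)/2}$ decreases in $\nu\ge1$, so that $|\rho_d^{t_\nu}(u)|\le C/(1+|u|)$ for $d\le D<\nu$. Hence $\Vert\widehat{\EEC}_N-\EEC_\cG\Vert_\infty\to0$ in probability.

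Fix $0<\varepsilon<\tilde q_\alpha-u_0$. With probability tending to one, the continuous function $\widehat{\EEC}_N$ exceeds $\alpha/2$ at $\tilde q_\alpha-\varepsilon$ and is less than $\alpha/2$ on all of $[\tilde q_\alpha+\varepsilon,\infty)$. On this event $|\hat q_{\alpha,N}-\tilde q_\alpha|<\varepsilon$. \qed

\subsection{Proof of Theorem \ref{thm:cover}}
Put $M_N=\max_\cS\tau_N|\hat\eta_N-\eta|/\hat\varsigma_N$ and $M=\max_\cS|\cG|$. With probability tending to one $\hat\varsigma_N>0$, and then the band covers $\eta$ exactly when $M_N\le\hat q_{\alpha,N}$. By \textbf{(E1-2)}, Proposition \ref{prop:quantile} and Slutsky's lemma, $M_N-\hat q_{\alpha,N}\Rightarrow M-\tilde q_\alpha$. By Theorem \ref{thm:gauss} for $\cG^\pm$, the limit has no atom at $0$. Since $\EEC_{\cG^\pm}=2\,\EEC_\cG$, the limit in \eqref{eq:cover} exists and equals
\begin{equation}\label{eq:limit}
 \big|\Prb(M>\tilde q_\alpha)-\alpha\big|=\big|\Prb(M>\tilde q_\alpha)-\EEC_{\cG^\pm}(\tilde q_\alpha)\big|\,.
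\end{equation}
All claims now follow from Theorem \ref{thm:gauss}, because $\tilde q_\alpha\to\infty$ as $\alpha\to0$ and $\sigma_c<\infty$. \qed

\subsection{Proof of Proposition \ref{prop:example}}
Let $X$ be the centred Gaussian process with covariance $e^{-|s-t|^2}$ on the closed unit ball of $\R^3$, and let $\zeta$ be an independent standard normal variable. By Remark \ref{rem:C}, $\beta=(1+\sigma_c^2(X^\pm))^{1/2}$ is finite. Choose $c,z>0$ with $c^2+z^2=1$ and $z\beta<c$. Let $\cG$ equal $cX+z\zeta$ on the first ball and $cX-z\zeta$ on the second. Conditions \textbf{(G1-3)} hold, since $X$ is smooth and has a positive spectral density. The process $\cG^\pm$ consists of the two pieces
\begin{equation*}
 f_1=cX^\pm+z\zeta\qquad\text{and}\qquad f_2=cX^\pm-z\zeta\,,
\end{equation*}
which have the same law.

We first bound the critical variances. The ratio in \eqref{eq:sigma} is uncorrelated with $f(t)$. Subtracting $f(t)$ from it therefore gives, for any $f$,
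\begin{equation*}
 \sqrt{1+\sigma_c^2(f)}=\sup_{s\ne t}\ \min_{v\in K_t}\frac{\Vert f(s)-f(t)-D_vf(t)\Vert_{L^2(\Prb)}}{1-\fr(t,s)}\,.
\end{equation*}
Take $f=\cG^\pm$ and two points at which the values of $X^\pm$ have correlation $r$. Put $\delta=1$ if they lie in different pieces and $\delta=0$ otherwise. The denominator equals $c^2(1-r)+2z^2\delta$, and the minimal numerator is at most $c\beta(1-r)+2z\delta$. Hence $1+\sigma_c^2(\cG^\pm)\le z^{-2}$ and $1+\sigma_c^2(f_1)\le\beta^2/c^2<z^{-2}$. So \textbf{(C)} holds, and
\begin{equation}\label{eq:exponents}
 1+\sigma_c^{-2}(\cG^\pm)\ge c^{-2}\,,\qquad 1+\sigma_c^{-2}(f_1)>c^{-2}\,.
\end{equation}

Now $\EEC_{\cG^\pm}=2\,\EEC_{f_1}$. By inclusion-exclusion, Theorem \ref{thm:gauss} for $f_1$ and the second inequality in \eqref{eq:exponents},
\begin{equation*}
 \EEC_{\cG^\pm}(u)-\Prb\big(\max|\cG|>u\big)=\Prb\big(\max f_1>u,\ \max f_2>u\big)+o\big(e^{-u^2/(2c^2)}\big)\,.
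\end{equation*}
The probability on the right is at least
\begin{equation*}
 \Prb\big(|\zeta|<1/u\big)\,\Prb\big(\max|X|>(u+1/u)/c\big)\,.
\end{equation*}
By Theorem \ref{thm:gauss} for $X^\pm$, the tail $\Prb(\max|X|>y)$ is asymptotic to a positive multiple of $y^2e^{-y^2/2}$. The product is thus asymptotic to a positive multiple of $u\,e^{-u^2/(2c^2)}$. Taking $u=\tilde q_\alpha$ and using \eqref{eq:limit} and the first inequality in \eqref{eq:exponents} proves the claim. \qed

\begin{remark}
The same proof works with the unit sphere of $\R^4$ in place of the ball. The failure of the bound with $C=0$ is therefore not caused by the treatment of boundary points in \eqref{eq:sigma}.
\end{remark}

\end{document}
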